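\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\hP}{\widehat{\mathbf P}}
\newcommand{\hE}{\widehat{\mathbf E}}
\newcommand{\ha}{\widehat\alpha}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fN}{\mathfrak N}
\newcommand{\tX}{\widetilde X}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\rm TV}}
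\allowdisplaybreaks

\title[The Poisson horizon of the tournament ratchet]{The Poisson horizon of the tournament ratchet,\\ and a transition at mutation-selection ratio $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 92D15; secondary 60J27, 60G55, 60F10}
\keywords{Muller's ratchet, tournament selection, Poisson approximation, total variation, metastability, duality}

\begin{document}
\begin{abstract}
Muller's ratchet describes the repeated loss of the fittest class of an asexual population under deleterious mutation. For tournament selection, Igelbrink, Smadi and Wakolbinger proved that in the metastable regime any fixed number of rescaled click times converge in law to those of a Poisson process. Under the same hypotheses we show that the Poisson approximation holds in total variation for exponentially many clicks, and we determine the exponent at which it breaks down. The breakdown changes its nature at mutation-selection ratio $1/2$. At and above this value, each click is followed by a dead time, whose length we compute. Below it, clicks occasionally cluster, and the approximation fails exponentially earlier. In both phases we obtain the limiting profile of the total variation distance. The main tool is a dual of the second fittest class that is driven by the time-reversed size of the fittest class.
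\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In an asexual population without back mutation, a lineage never sheds a deleterious mutation. Selection favours the individuals with the fewest mutations, but in a population of finite size $N$ chance eventually removes all of them. This mechanism is {\em Muller's ratchet} \cite{M64,H78}, and each such loss is a {\em click}. When clicks are rare, the population should forget one click long before the next, so that the clicks resemble a Poisson process. We ask for how long they do.

\subsubsection*{\bf Tournament selection and the Poisson limit}
In the {\em tournament ratchet} of Gonz\'alez Casanova, Smadi and Wakolbinger \cite{GSW}, individuals mutate at rate $m$, and each has the same selective advantage, with parameter $s$, over all individuals carrying more mutations. For a fixed ratio $\rho=m/s<1$, a Poisson limit for the clicks was obtained in \cite{GSW}, with the rate identified on the logarithmic scale. The mean lifetime $e_N$ of the fittest class was computed up to asymptotic equivalence in \cite{IGSW}. Igelbrink, Smadi and Wakolbinger \cite[Theorem 2.3]{ISW} then proved that on the timescale $e_N$ the clicks converge in distribution to a standard Poisson process, in a regime that allows $\rho\uparrow1$. This is the result that we strengthen.

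Both limit theorems concern a bounded number of clicks. They give no error bound, and they do not detect any interaction between successive clicks. For the classical ratchet, with fitness proportional selection, quasi-stationarity is established in \cite{MPV}, a small noise expansion in \cite{HPW}, and the existence of a click rate in \cite{Hei}. We are not aware of a result on the range of validity of the Poisson approximation for either model.

\subsubsection*{\bf Summary of results}
Put $\fc=1/(s-m)$ and $\fu=Nm(1-\rho)^2$. In the regime of \cite{ISW}, $\fu\to\infty$ and $e_N/\fc$ is exponentially large in $\fu$. Theorem~\ref{main} shows that the clicktime process is close to a Poisson process in total variation for $(e_N/\fc)^{\gamma+o(1)}$ clicks, and no longer. The exponent $\gamma$ is given by a variational formula. It equals $1$ for $\rho\ge1/2$ and lies strictly between $0$ and $1$ for $\rho<1/2$.

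For $\rho\ge1/2$, the ratchet behaves like a Poisson process that is switched off after each click for a time
\[
\fd=\fc\log\big(\fu\min\{\fu,(1-\rho)^{-1}\}\big).
\]
After $t$ mean interclick times, its distance from a Poisson process is $1-e^{-t\fd/e_N}+o(1)$. For $\rho<1/2$ the distance is $1-e^{-t\fp}+o(1)$, where $\fp$ is the probability that a click is quickly followed by another one.

Here is a heuristic reason for the threshold. Let $x$ be the small frequency of a dying fittest class. Among the other individuals, the proportion that lies outside the second class is close to $\rho$. The dying class dilutes selection among these individuals, which raises the drift of this proportion by $sx\rho(1-\rho)$. It also feeds the second class with mutants, which lowers the drift by $mx\rho$. The net effect, $sx\rho(1-2\rho)$, favours the next click precisely when $\rho<1/2$.

The proofs combine the forward viewpoint of \cite{ISW} with the backward viewpoint of \cite{GSW}. We condition on the size of the fittest class and trace the ancestral selection graph \cite{KN} of a sample from the rest of the population. Conditioning a genealogy on the path of an allele frequency is an idea of \cite{KDH}; see also \cite{BES}.

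\section{Model and main results}
\subsection{The clicktime process over long time intervals}
\begin{definition}
The tournament ratchet with parameters $N$, $m=m_N$ and $s=s_N$ is the Markov chain $(\fN_k(t))_{k\in\mathbb N_0}$ of class sizes, summing to $N$, with the following transitions. For $k\ne k'$, an individual of type $k'$ is replaced by one of type $k$ at rate $(\frac12+s\mathbf 1_{k<k'})\fN_k\fN_{k'}/N$. An individual of type $k$ is replaced by one of type $k+1$ at the additional rate $m\fN_k$.
\end{definition}
Let $K^\star(t)=\min\{k:\fN_k(t)>0\}$. The clicktimes and the {\em gaps} between them are
\[
\mathcal T_i=\inf\{t\ge0:K^\star(t)\ge i\},\qquad \tau_i=\mathcal T_i-\mathcal T_{i-1}.
\]
A gap is zero when two classes are lost together. Suppressing the index $N$, we write
\[
\rho=\frac ms,\quad \delta=1-\rho,\quad \fa=N\delta,\quad \fc=\frac1{s\delta},\quad \fu=Nm\delta^2,\quad M=2Ns .
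\]
Throughout the paper we assume the hypotheses of \cite[Theorem 2.3]{ISW}: as $N\to\infty$,
\begin{equation}\label{hyp}
\tfrac1N\ll m<s\ll1,\qquad \rho_N\to\rho^*\in(0,1],\qquad \fu\to\infty,\qquad \fN_0(0)\gg\fc .
\end{equation}
Until its extinction time $T$, the size of the fittest class is a birth-death chain $X$ with upward and downward rates
\[
\lambda_x=(\tfrac12+s)x(1-\tfrac xN),\qquad \mu_x=\tfrac12x(1-\tfrac xN)+mx .
\]
Its drift is $\lambda_x-\mu_x=x(1-x/\fa)/\fc$. We write $\P_\nu$ for its law with initial distribution $\nu$, and put $e_N=\E_N[T]$. Let $A(\rho)=1-\rho+\rho\log\rho$. By \cite[Theorem 3.4 b)]{IGSW}, in the form recalled in \cite[Sections 2.1 and 3.1]{ISW}, one has $e_N\sim\fc\sqrt{\pi/\fu}\,e^{MA_N}$ with an explicit $A_N\sim A(\rho_N)$. We use only the consequence
\begin{equation}\label{logeN}
\log(e_N/\fc)\sim MA(\rho_N)\asymp\fu ,
\end{equation}
where $\asymp$ means that the ratio is bounded away from $0$ and $\infty$.

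Our object of study is
\[
\Delta_N(t)=\TV\big((K^\star(e_Nr))_{0\le r\le t},\ (\Pi(r))_{0\le r\le t}\big),
\]
where $\Pi$ is a rate $1$ Poisson counting process and $\TV\in[0,1]$ is the total variation distance between the laws. Three quantities describe it. The first two are
\[
\fd=\fc\log\big(\fu\min\{\fu,1/\delta\}\big),\qquad \fp=\P\big(\tau_2\le L\mid\fN_0(0)=N\big),\quad\text{where } L=\fc\fu^4 .
\]
To define the third, fix $\rho\in(0,1)$ and $\delta=1-\rho$. For $w=(x,z)\in[0,1)\times[0,\infty)$ and $P=(p,q)\in\mathbb R^2$ put
\begin{equation}\label{Ham}
\cH(w,P)=x(\delta-x)p+x(1-x)p^2+z\Big[(1-x)(e^q-1)+\Big(\rho+\frac z{1-x}\Big)(e^{-q}-1)-\frac{\rho x}{1-x}\Big].
\end{equation}
Let $\Lambda(w,v)=\sup_P(\langle P,v\rangle-\cH(w,P))\ge0$. The {\em action} of a piecewise $C^2$ path in $\Omega=(0,1)\times(0,\infty)$, of any finite duration, is $\int\Lambda(w,\dot w)\,dt$. For $0<\kappa<\delta/3$, let $B_\kappa$ be the infimum of the action over paths from $O_\kappa=\{x\le\kappa,\ |z-\delta|\le\kappa\}$ to $\{z\le\kappa\}$. Set
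\[
B(\rho)=\sup_\kappa B_\kappa=\lim_{\kappa\downarrow0}B_\kappa,\qquad \gamma(\rho)=B(\rho)/A(\rho),\qquad\gamma(1)=1 .
\]

\begin{theorem}\label{main}
Assume \eqref{hyp}.
\begin{enumerate}[label=\alph*)]
\item If $\rho_N\ge1/2$ for all large $N$, then $\Delta_N(t)=1-e^{-t\fd/e_N}+o(1)$, uniformly in $t\ge0$.
\item If $\rho^*<1/2$, then $\Delta_N(t)=1-e^{-t\fp}+o(1)$, uniformly in $t\ge0$, and $\fp=(e_N/\fc)^{-\gamma(\rho^*)+o(1)}$.
\item In all cases,
\[
\Delta_N\big((e_N/\fc)^\beta\big)\longrightarrow\begin{cases}0&\text{if }\beta<\gamma(\rho^*),\\ 1&\text{if }\beta>\gamma(\rho^*).\end{cases}
\]
Moreover $\gamma=1$ on $[1/2,1]$, and $0<\gamma<1$ on $(0,1/2)$.
\end{enumerate}
The lower bounds on $\Delta_N$ remain true if $\Pi$ is given any other rate, which may depend on $N$.
\end{theorem}

\begin{remark}
Since $\gamma>0$ and $\Delta_N$ is nondecreasing, part c) contains \cite[Theorem 2.3]{ISW}. Parts a) and b) cover every fixed ratio $\rho\in(0,1)$ and the near-critical case $\rho_N\uparrow1$. For sequences approaching $1/2$ from below we obtain the exponent, but not the profile. We do not know a closed form for $\gamma$ on $(0,1/2)$.
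\end{remark}

\subsection{The law of the next gap}
Let $\theta$ be the extinction rate of $X$ in quasi-equilibrium. Lemma~\ref{spec} will show that $\theta\sim1/e_N$. Write $\mathcal E_t$ for the exponential law with rate $\theta$, shifted to the right by $t$, and put $\eps=e^{-\fu^2}$. Let $\mathscr F_i=\sigma(\tau_1,\dots,\tau_i)$, and let $F_i$ be the conditional law of $\tau_{i+1}$ given $\mathscr F_i$. We call a gap {\em long} if it exceeds $L$, and {\em short} otherwise.

\begin{theorem}\label{gap}
Assume \eqref{hyp}. The following estimates hold uniformly in $i$ and in $(\tau_1,\dots,\tau_i)$.
\begin{enumerate}[label=\alph*)]
\item $\P(\tau_1\le L)\to0$, and $\TV(F_i,\mathcal E_L)\le F_i([0,L])+O(\eps)$. On $\{\tau_i>L\}$ one has $F_i([0,L])=\fp+O(\theta L)$.
\item If $\rho_N\ge1/2$, then $\TV(F_i,\mathcal E_\fd)=o(\theta\fd)$ on $\{\tau_i>L\}$.
\item If $\rho_N\ge1/2$, then $\P(\tau_{i+1}\le L,\ \tau_{i+2}\le L\mid\mathscr F_i)=o(\theta\fd)$ on $\{\tau_i>L\}$.
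\item If $\rho^*<1$, then on $\{\tau_i>L\}$ both $F_i(\{0\})$ and $F_i([0,L])$ equal $e^{-M(B(\rho^*)+o(1))}$.
\end{enumerate}
\end{theorem}

\section{The fittest class and its dual}\label{s3}
From now on $N$ is large, and $c,C$ are positive constants that do not depend on $N$ and may change from line to line. Hitting times are denoted by $T_j$, and $\nu f=\sum_j\nu(j)f(j)$. We often use
\[
M\asymp\fu/\delta^2,\qquad \fa=\fc\fu/\rho,\qquad m\fc^2/N=\rho^2/\fu .
\]

\subsection{Spectral representation and duality}
Let $\mathcal A$ be the generator of $X$, and let $\theta=\theta_1<\dots<\theta_N$ be the eigenvalues of $-\mathcal A$ on functions vanishing at $0$. Let $\alpha$ be the quasi-equilibrium and $\phi$ the principal eigenfunction, with $\phi(0)=0$ and $\alpha\phi=1$. The chain conditioned on eternal survival, denoted by $\tX$, has rates $\widetilde\lambda_x=\lambda_x\phi(x+1)/\phi(x)$ and $\widetilde\mu_x=\mu_x\phi(x-1)/\phi(x)$. Its transition density with respect to its reversible law is the symmetric kernel
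\[
k_t(x,y)=\frac{e^{\theta t}\,\P_x(X_t=y)}{\phi(x)\alpha(y)},\qquad 1\le x,y\le N .
\]
We need three classical facts about birth-death chains.
\begin{enumerate}[label=(F\arabic*)]
\item The kernel is totally positive \cite{KM}; in particular $k_t(x,y)k_t(1,1)\ge k_t(x,1)k_t(1,y)$. By stochastic monotonicity, $k_t(\cdot,1)$ is nonincreasing and $k_t(\cdot,N)$ is nondecreasing.
\item Under $\P_N$, $T$ is distributed as a sum of independent exponential variables with rates $\theta_1,\dots,\theta_N$; see \cite{KM,Fill}. We write $S$ for the sum of all but the first.
\item Suppose that the ratio of downward to upward rates of a chain is at most $\omega<1$ on $\{1,\dots,j-1\}$. By the gambler's ruin formula, conditioning on $\{T_0<T_j\}$ multiplies the upward rates by at most $\omega$ and the downward rates by at least $1/\omega$. We compare such conditioned chains with the linear chain with individual birth and death rates $b<d$. Started from $n$, it has mean $ne^{-(d-b)t}$ at time $t$. If $(d-b)t\ge1$, it is then alive with probability at most $2n(1-b/d)e^{-(d-b)t}$.
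\end{enumerate}
Since $\mu_1\alpha(1)=\theta$, the density $f_x$ of $T$ under $\P_x$ satisfies
\begin{equation}\label{dens}
f_x(t)=\theta e^{-\theta t}\phi(x)k_t(x,1),\qquad f_N(t)=\theta e^{-\theta t}\,\E[e^{\theta S};S\le t]\le\theta\,\P(S\le t).
\end{equation}
In particular $\phi(N)=\E[e^{\theta S}]\ge1$.

For $0\le y,n\le Q\le N$ put $H_Q(y,n)=\binom{Q-y}n/\binom Qn$. This function is symmetric in $(y,n)$, and it is nonincreasing and convex in each variable. The two chains on $\{0,\dots,Q\}$ with rates
\begin{equation}\label{dualQ}
\begin{aligned}
&y\to y+1:\ (\tfrac12+s)\tfrac{y(Q-y)}N, &\qquad& y\to y-1:\ \tfrac{y(Q-y)}{2N}+my,\\
&n\to n+1:\ \tfrac{sn(Q-n)}N, && n\to n-1:\ d_n:=mn+\tfrac{n(n-1)}{2N}
\end{aligned}
\end{equation}
are dual with respect to $H_Q$. This is the hypergeometric duality noted in \cite{GSW} for $Q=N$. The generator identity follows term by term from $H_Q(y,n-1)-H_Q(y,n)=y(Q-y)_{n-1}/(Q)_n$, where $(\cdot)_n$ is the falling factorial.

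Let $H=H_N$, and let $Z$ be the dual chain for $Q=N$. It has upward rates $b_n=sn(1-n/N)$, generator $\cG$, laws $\hP_n$ and quasi-equilibrium $\ha$. For a law $\nu$ on $\{0,\dots,N\}$ put $\Psi_\nu(n)=\sum_x\nu(x)H(x,n)$. Then
\begin{equation}\label{dual}
\P_\nu(T\le t)=\hE_N[\Psi_\nu(Z_t)],\qquad \nu\phi/\phi(N)=1-\ha\Psi_\nu .
\end{equation}
The first identity is the duality. It shows that $X$ and $Z$, started from $N$, have the same extinction time in law, and hence the same eigenvalues by (F2). The second follows by letting $t\to\infty$ in $\P_\nu(T>t)/\P_N(T>t)$. Applying (F1) to $X$ and to $Z$ gives
\begin{gather}
\P_\nu(T\in\cdot\,)\ge(1-\ha\Psi_\nu)\,\P_N(T\in\cdot\,),\label{minor}\\
\frac{f_N(t)}\theta\le\frac{\hP_N(Z_t=n)}{\ha(n)}\le\frac1{\ha([n,N])}.\label{sandw}
\end{gather}
For \eqref{sandw}, note that the middle term is nondecreasing in $n$ and equals the left side at $n=1$.

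By \eqref{dual}, $\phi$ is nondecreasing and concave. Therefore
\begin{equation}\label{Qrates}
\lambda_x\le\widetilde\lambda_x\le\lambda_x+1\le2x,\qquad \mu_x-1\le\widetilde\mu_x\le\mu_x .
\end{equation}
Thus $e^{-t/\fc}(\tX_t+2\fc)$ is a supermartingale, and for $\tX_0=1$,
\begin{equation}\label{growth}
\E[\tX_t]\le(1+2\fc)e^{t/\fc}-2\fc,\qquad \P\big(\sup\nolimits_{r\le t}\tX_r\ge j\big)\le3\fc e^{t/\fc}/j .
\end{equation}
The drift of $Z$ is
\[
b_n-d_n=\frac{1+2s}{2N}\,n(\bar n-n),\qquad \bar n=\frac{2N/\fc+1}{1+2s}\sim M\delta\asymp\frac\fu\delta .
\]
Jensen's inequality and comparison with the logistic equation give
\begin{equation}\label{meanZ}
\hE_N[Z_t]\le\bar n/(1-e^{-t/\fc})\le\bar n(1+\fc/t).
\end{equation}
The ratios $d_n/b_n$ are increasing and at least $\rho$, and they equal $\rho+O(n/M)$ for $n\le N/2$. Put $r_n=\prod_{j=1}^nd_j/b_j$. Quasi-stationarity gives $d_{j+1}\ha(j+1)-b_j\ha(j)=\theta\ha((j,N])$. Multiplying by $r_j$ and summing, we obtain
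\begin{equation}\label{flux}
b_nr_n\ha(n)=\theta\sum_{j=0}^{n-1}r_j\,\ha((j,N]).
\end{equation}

\subsection{Relaxation}
Let $n_*$ be an integer nearest to $\bar n$. For $0\le n<n_*$ put $I_n=\sum_{j=n}^{n_*-1}r_j/r_n$.

\begin{lemma}\label{spec}
One has $\theta_2\ge c/\fc$ and $\E|S-2\fc\log\fu|=o(\fc\log\fu)$. In particular $\theta\sim1/e_N$. Moreover $\hE_N[T_{n_*}]\le C\fc\log\fu$, and $I_n\sim1/\delta$ whenever $n=o(\fu)$.
\end{lemma}
\begin{proof}
Let $\theta_1'\le\dots\le\theta'_{N-1}$ be the eigenvalues of $-\cG$ with killing at $0$ and $n_*$. By Cauchy interlacing, $\theta_j\le\theta'_j\le\theta_{j+1}$.

{\em The spectral gap.} Let $\pi$ be the reversible measure. For $f$ vanishing at $0$ and $n_*$, and $V\ge0$ positive off these two states, the ground state inequality reads $\langle f,-\cG f\rangle_\pi\ge\langle f,Wf\rangle_\pi$, where $W=-\cG V/V$. For $V=|n-n_*|$ we get $W\ge n/(4N)$, which is at least $c/\fc$ for $n\ge\bar n/2$. This settles the interval above $n_*$. Below $n_*$ we use two further choices. For $V=1-\rho^{2n}$ we get $W\ge m\delta\rho^{2n}$, which is at least $c/\fc$ for $n\le l:=8/\delta$. For $V=1/(n+l)$ we get
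\[
W=\frac{(b_n-d_n)(n+l)-(b_n+d_n)}{(n+l)^2-1}.
\]
As $b_n+d_n\le2sn$, this is at least $n/(4\fc(n+l))$ for $n\le\bar n/2$, and at least $-C/(\fu\fc)$ for $\bar n/2<n<n_*$. The average of the three weights is at least $c/\fc$ on $[1,n_*)$. Hence $\theta_2\ge\theta_1'\ge c/\fc$.

{\em The mean of $S$.} Interlacing now gives $\E[S]=\sum_j1/\theta_j'+O(\fc)=\sum_{n\ne n_*}g(n)+O(\fc)$. Here $g(n)$ is the expected time spent in $n$ before hitting $\{0,n_*\}$, starting from $n$. By the gambler's ruin formula,
\[
\frac1{g(n)}=\frac{b_n}{I_n}+\frac{d_n}{J_n}\quad(n<n_*),\qquad \frac1{g(n)}=\frac{d_n}{I_n}\quad(n>n_*),
\]
where $J_n=\sum_{j<n}r_j/r_{n-1}\in[n,n\rho^{-n}]$, and $I_n=\sum_{j=n_*}^{n-1}r_j/r_{n-1}$ for $n>n_*$.

Put $j=|n-n_*|$ and $\epsilon_n=|b_n-d_n|/\max(b_n,d_n)\asymp j/(M+j)$. In both cases $I_n=\sum_{i<j}\prod_{k=1}^i(1-\epsilon_{n\pm k})$, with the sign pointing towards $n_*$. We have $\epsilon_{n\pm k}\ge c\epsilon_n$ for $k\le j/2$, and $\epsilon_{n\pm k}\sim\epsilon_n$ for $k=o(j)$. Thus $I_n\le\min(j,C/\epsilon_n)$, and by dominated convergence $I_n\sim1/\epsilon_n$ if $j\gg\sqrt M$. Together with $I_0=1+r_1I_1$, this proves the last assertion of the lemma.

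It follows that $g(n)\le C/|b_n-d_n|$. If $j\gg\sqrt M$ and $n\gg1/\delta$, then $n\epsilon_n\to\infty$, and so
\[
g(n)\sim\frac1{|b_n-d_n|}\sim\fc\,\Big|\frac1n+\frac1{\bar n-n}\Big| .
\]
Also $g(n)\le C/s$ for $n\le1/\delta$, and $g(n)\le Cj/(s\bar n)$ for $j\le\sqrt M$. For fixed $K$, the states with $n\le K/\delta$ or $j\le K\sqrt M$ therefore contribute $O(\fc)$. Since $\bar n\delta\asymp\fu$ and $\bar n/\sqrt M\asymp\sqrt\fu$, letting $N\to\infty$ and then $K\to\infty$ yields
\[
\sum_{n<n_*}g(n)\sim\tfrac32\fc\log\fu,\qquad \hE_N[T_{n_*}]=\sum_{n>n_*}g(n)\sim\tfrac12\fc\log\fu .
\]
Finally, $\operatorname{Var}S\le\E[S]/\theta_2=O(\fc^2\log\fu)$, and $e_N=1/\theta+\E[S]$ with $\E[S]\ll e_N$ by \eqref{logeN}.
\end{proof}
The factor $2$ agrees with the description in \cite{CCM}, for related chains, of the spectrum as a superposition of two arithmetic progressions. By \eqref{logeN} we now have $e^{-C\fu}\le\theta\fc\le e^{-c\fu}$. In particular, $\eps$ and $(\theta L)^2$ are both $o(\theta\fc)$.

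\begin{lemma}\label{mix}
\begin{enumerate}[label=\alph*)]
\item $\ha([1,c\bar n])\le e^{-c\fu}$. Both $1-\phi(x)/\phi(N)$ and $\P_x(T\le2L)$ are at most $e^{-c\fu}+e^{-cx/\fc}$.
\item For $t\ge L/2$ and all $x,y$, one has $k_t(x,y)\ge1-\eps$ and $k_t(1,x)\le1+\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) By \eqref{flux}, $\ha(n)\le2\theta\rho^{-n}/s$ for $n<n_*$. Hence $\ha([1,c_1\bar n])\le C\fu\theta\fc\, e^{Cc_1\fu}$, which is at most $e^{-c\fu}$ for small $c_1$. The other bounds follow from $H(x,n)\le e^{-xn/N}$ and \eqref{dens}, \eqref{dual}, \eqref{minor}.

b) By (F2), $\E[e^{\lambda S}]\le e^{2\lambda\E[S]}$ for $0\le\lambda\le\theta_2/2$. So \eqref{dens} gives $1-k_t(N,1)\le\fu^Ce^{-ct/\fc}$. Next, $k_t(1,1)-1$ is a nonnegative combination of the $e^{-(\theta_j-\theta)t}$, $j\ge2$. In particular $f_1$ is decreasing, and
\[
\fc f_1(2\fc)\le\P_1(T>\fc)=\hE_N[Z_\fc]/N\le2\bar n/N .
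\]
By \eqref{dual} and a), $\phi(1)\ge c\bar n/N$. Therefore $k_{2\fc}(1,1)\le C/(\theta\fc)$, and $k_t(1,1)\le1+e^{C\fu-ct/\fc}$ for $t\ge2\fc$. The claim follows from (F1), which gives $k_t(1,x)\le k_t(1,1)$ and $k_t(x,y)\ge k_t(N,1)^2/k_t(1,1)$.
\end{proof}
Put $x_1=\lceil\fc\log^2\fu\rceil$ and $\xi_0=(1+2m)/(1+2s)$. Since $\mu_x/\lambda_x=\xi_0+O(mx/N)$ for $x\le N/2$, there is $\bar\xi=1-(2+o(1))/\fc$ with
\begin{equation}\label{xi}
e^{-2/\fc}\le\xi_0\le\mu_x/\lambda_x\le\bar\xi\qquad(1\le x\le2x_1).
\end{equation}
The inequality $\mu_x\ge\xi_0\lambda_x$ holds for all $x$.

\section{Proof of Theorem~\ref{gap}}
\subsection{A dual for the second class: Proof of part a)}
Let $(X,Y)$ be the sizes of the two lowest classes, started from $(x,y)$. This pair is a Markov chain, and $(\fN_i,\fN_{i+1})$ evolves as a copy of it after time $\mathcal T_i$.

\begin{definition}\label{driven}
Consider a nearest neighbour path in $\{1,\dots,N\}$ that begins at time $0$ with a jump from $0$ to $1$. The {\em dual driven by this path} is the following process $\tZ$ on $\{0,\dots,N\}\cup\{\dagger\}$. While the path is at $x$, put $Q=N-x$ and let $\tZ$ move with the rates in the second line of \eqref{dualQ}. When the path jumps from $x$ to $x+1$, including at time $0$, $\tZ$ moves
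\[
n\to n-1\ \text{ with probability }\frac{n(n-1)}{Q(Q-1+\rho M)},\qquad n\to\dagger\ \text{ with probability }\frac{\rho Mn}{Q(Q-1+\rho M)} .
\]
Downward jumps of the path have no effect. The states $0$ and $\dagger$ (``killed'') are absorbing, and functions of $\tZ$ vanish at $\dagger$. Unless stated otherwise, the driving path is $\tX$ started from $1$. We let $\Psi(n)$ be the probability that $\tZ$, started from $n$ at time $0-$, is absorbed in $0$.
\end{definition}
The two probabilities sum to $1$ when $n=Q$, so $\tZ\le N-\tX$ until killing. Given the driving path, $\tZ$ is stochastically monotone for the order $0<\dots<N<\dagger$. Hence $\Psi$ is nonincreasing.

Compared with $Z$, the process $\tZ$ has smaller upward rates and additional downward jumps. From any initial state we can therefore couple it with a copy of $Z$, independent of $\tX$, such that $\tZ\le Z$ until killing. Let $\Sigma_t$ be the sum of the values of $Z$ at the upward jump times of $\tX$ in $[0,t]$. If the killings are decided by independent uniform variables, then for each fixed $c_0>0$,
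\begin{equation}\label{domin}
\P(\tZ_t\ne\dagger\mid\tX,Z)\ge\exp\Big(-\frac{4m\Sigma_t}{c_0^2N}\Big)\qquad\text{on }\Big\{\sup_{r\le t}\tX_r\le(1-c_0)N\Big\}.
\end{equation}

Put $\eta=(\log\fu)^{-1/5}$ and $z_n=(n-1)/M$. With the convention $h(N+1)=h(N)$, define
\[
\mathcal Dh(n)=h(n)-h(n+1)+z_n\big(h(n-1)-h(n)\big)-\rho h(n).
\]
\begin{lemma}\label{super}
\begin{enumerate}[label=\alph*)]
\item For every starting value, $\P(\tZ_{L/2}\notin\{0,\dagger\})\le\eps$.
\item Let $h\ge0$ be nonincreasing with $h(0)=1$. Suppose that for all $n\ge1$,
\[
\mathcal Dh(n)\le0,\qquad \cG h(n)\le\frac{\eta^2}\fc h(n),\qquad \cG h(n)+\frac{s\fc n}N\mathcal Dh(n)\le0 .
\]
Then $\Psi\le(1+o(1))h+\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a(x)=1-\xi^x$, where $\xi=\xi_0-\eta/\fc$. Then
\begin{equation}\label{Aa}
\mathcal Aa(x)=-\xi^{x-1}(1-\xi)(\mu_x-\xi\lambda_x)\le-\frac{c\eta}\fc\,\mathbf 1_{x\le\fc}\,a(x).
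\end{equation}
Since $\mathcal A\phi\le0$, \eqref{xi} gives $\phi(x)/\phi(1)\le(1-\bar\xi^x)/(1-\bar\xi)$ for $x\le x_1$. By Lemma~\ref{mix} a), $\phi(N)\sim\phi(x_1)$. Hence, uniformly in $x\ge1$,
\begin{equation}\label{aphi}
a(x)/\phi(x)\ge(1-o(1))\,a(1)/\phi(1).
\end{equation}
Let $\widetilde\cG$ be the generator of $(\tX,\tZ)$. For any $h$, the function $F(x,n)=a(x)h(n)/\phi(x)$ satisfies
\begin{align*}
\phi(x)\widetilde\cG F(x,n)={}&(\mathcal Aa+\theta a)(x)\,h(n)+a(x)\Big[\cG h(n)+\frac{sxn}N\big(h(n)-h(n+1)\big)\Big]\\
&+a(x+1)\frac{\lambda_xMn}{Q(Q-1+\rho M)}\Big[z_n\big(h(n-1)-h(n)\big)-\rho h(n)\Big],
\end{align*}
where only the first term is present if $n=0$. As $Q-1+\rho M\le(1+2s)N$, the factor in front of the last bracket is at least $a(x)sxn/N$.

For $h=\mathbf 1_{\{1,\dots,N\}}$, moves between positive states do not change $h$, and moves to $0$ decrease it. So \eqref{Aa} yields
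\[
\widetilde\cG F\le\Big(\theta-\frac{c\eta}\fc\mathbf 1_{x\le\fc}-\frac{mx}N\Big)F\le-\frac c{\fu\fc}F .
\]
Together with \eqref{aphi} this proves a).

For $h$ as in b), the last bracket is nonpositive. Hence
\[
\phi\,\widetilde\cG F\le(\mathcal Aa+\theta a)h+a\Big(\cG h+\frac{sxn}N\mathcal Dh\Big)\le\theta ah .
\]
Here we used \eqref{Aa} and the second hypothesis for $x\le\fc$, and the third hypothesis for $x>\fc$. The expected change of $h$ at the initial jump is a positive multiple of the same bracket. By \eqref{aphi}, $\P(\tZ_{L/2}=0)\le(1+o(1))e^{\theta L}h(n)$, and b) follows from a).
\end{proof}

Call a law $\nu$ on $\{0,\dots,N\}$ {\em relaxed} if $\max_n|\Psi_\nu(n)-\Psi(n)|\le3\eps$.
\begin{proposition}\label{relax}
For every initial state $(x,y)$ with $x\ge1$ and every $t\ge L$, the conditional law of $Y_T$ given $T=t$ is relaxed.
\end{proposition}
\begin{proof}
Condition on the path of $X$, whose jump rates do not depend on $Y$. Call the individuals outside the fittest class {\em the rest}. The probability that a uniform sample of size $n$ from a rest of size $Q$ misses the second class is $H_Q(Y,n)$. We follow this probability backwards from time $T$.

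Between jumps of $X$, the duality \eqref{dualQ} applies. An upward jump of $X$ removes a uniformly chosen member of the rest, so a uniform sample after the jump is also a uniform sample before it. At a downward jump of $X$, the rest grows from size $Q-1$ to size $Q$. With probability $\rho M/(Q-1+\rho M)$ the newcomer is a mutant. It then belongs to the second class, and the sample contains it with probability $n/Q$. Otherwise the newcomer is the child of a uniformly chosen member of the rest, and the sample contains both parent and child with probability $n(n-1)/(Q(Q-1))$. These are the transitions of Definition~\ref{driven}. By induction over the jumps,
\[
\E[H(Y_T,n)\mid X]=\E[H_{N-x}(y,\tZ_T)\mid X],
\]
where $\tZ$ starts from $n$ and is driven by the reversed path of $X$.

Given $T=t$, this reversed path is, by reversibility, a bridge of $\tX$ from $1$ to $x$. On $[0,L/2]$ its law has density $k_{t-L/2}(\tX_{L/2},x)/k_t(1,x)\ge1-2\eps$ with respect to the law of $\tX$, by Lemma~\ref{mix} b). The two laws are thus within distance $2\eps$. Both $H_{N-x}(y,\tZ_t)$ and the indicator of absorption in $0$ equal $1$ on $\{\tZ_{L/2}=0\}$ and vanish on $\{\tZ_{L/2}=\dagger\}$. Lemma~\ref{super} a) completes the proof.
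\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap} a)]
We have $F_i=\P_{\nu_i}(T\in\cdot\,)$, where $\nu_i$ is the conditional law of $\fN_i(\mathcal T_i)$ given $\mathscr F_i$. Apply Proposition~\ref{relax} conditionally on the entire history up to $\mathcal T_{i-1}$, and then average. This shows that
\begin{equation}\label{nui}
\nu_i\text{ is relaxed on }\{\tau_i>L\}.
\end{equation}
By \eqref{dens} and Lemma~\ref{mix} b), under any $\P_\nu$ the density of $T$ on $(L,\infty)$ is $(\nu\phi)\,\theta e^{-\theta t}(1+O(\eps))$. This gives the bound on $\TV(F_i,\mathcal E_L)$. With \eqref{dual} and $\P_N(T\le L)\le\theta L$ it also gives
\begin{equation}\label{short}
F_i([0,L])=\ha\Psi+O(\theta L)\qquad\text{on }\{\tau_i>L\}.
\end{equation}
Taking $i=1$ and $\fN_0(0)=N$, we get $\fp=\ha\Psi+O(\theta L)$. Finally, $\P(\tau_1\le L)\to0$ by Lemma~\ref{mix} a).
\end{proof}

\subsection{The dead time: Proof of part b)}
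In this subsection and the next, $\rho=\rho_N\ge1/2$ and $\nu$ is relaxed. Put
\[
\ell=\fc\log^+(\fu\delta),\qquad t_1=2\fc\log\fu=\fd+\ell .
\]
Note that $\fd\ge\fc\log\fu$.
\begin{lemma}\label{upper}
Uniformly in $n\le\eta\fu$, one has $\Psi_\nu(n)\le(1+o(1))r_n$. Moreover $\ha\Psi_\nu\le\theta\ell+o(\theta\fd)$.
\end{lemma}
\begin{proof}
Let $\chi=\eta^4/\fc$, $\chi_n=\chi\mathbf 1_{n>\eta\fu}$ and $h(n)=\hE_n\exp(-\int_0^{T_0}\chi_{Z_t}\,dt)$. Then $h$ is positive and nonincreasing, $h(0)=1$ and $\cG h(n)=\chi_nh(n)$. We verify the hypotheses of Lemma~\ref{super} b).

Put $w_n=1-h(n+1)/h(n)$ and $v_n=w_n+\chi_n/(sn)$. Since $d_n=sn(\rho+z_n)$ and $b_n\le sn$, the equation for $h$ gives
\begin{equation}\label{ricc}
\frac{w_{n-1}}{1-w_{n-1}}\le\frac{v_n}{\rho+z_n}.
\end{equation}
Define
\[
\bar w_n=\frac1{2+4z_n},\qquad \sigma_n=\rho-\frac12+\frac{2z_n^2}{(1+2z_n)^2}\ge0 .
\]
Direct computation, using $\rho\ge1/2$, shows that
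\begin{equation}\label{alg}
\rho+z_n+\bar w_n\ge1+\sigma_n,\qquad \bar w_n\Big(1+\frac{z_n}{\rho+z_n}\Big)\le\frac{1+4z_n}{2(1+2z_n)^2}=\rho-\sigma_n .
\end{equation}
For $n>\eta\fu$ we have $z_n\ge c\eta\delta^2$. Distinguishing $\rho\ge3/4$ from $\rho<3/4$, we get $\sigma_n\ge c\eta^2$. For these $n$ also $\chi/(sn\bar w_n)\le C\eta^3/\fu$. So $\chi_n/(sn)\le\bar w_n\sigma_n/2$ for all $n\ge1$.

Now $w_N=0$. If $w_n\le\bar w_n$ and $n\ge2$, then \eqref{ricc} and \eqref{alg} give
\[
w_{n-1}\le\frac{v_n}{\rho+z_n+v_n}\le\frac{\bar w_n(1+\sigma_n/2)}{\rho+z_n+\bar w_n}\le\bar w_n\le\bar w_{n-1}.
\]
Thus $v_n\le\bar w_n(1+\sigma_n/2)$ for all $n\ge1$. Using \eqref{ricc} and \eqref{alg} again,
\[
\frac{\mathcal Dh(n)}{h(n)}\le v_n\Big(1+\frac{z_n}{\rho+z_n}\Big)-\rho\le-\frac{\sigma_n}2 .
\]
For $n>\eta\fu$ we have $s\fc n\sigma_n/(2N)\ge c\eta^3/\fc\ge\chi$. So Lemma~\ref{super} b) applies, and $\Psi_\nu\le(1+o(1))h+4\eps$.

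It remains to estimate $h$. Quasi-stationarity gives $\ha(\cG h)=\theta(1-\ha h)$, whence
\[
\sum_{n>\eta\fu}\ha(n)h(n)\le\theta/\chi=o(\theta\fd).
\]
In particular $h(N)\le2\theta/\chi$, by Lemma~\ref{mix} a). Jensen's inequality and Lemma~\ref{spec} then give $h(n_*)\le h(N)\exp(\chi\hE_N[T_{n_*}])\le e^{-c\fu}$. For $n\le\eta\fu$ we have $r_n\ge\rho^n=e^{-o(\fu)}$, and so
\[
h(n)\le\hP_n(T_0<T_{n_*})+h(n_*)=r_nI_n/I_0+h(n_*)\sim r_n .
\]
This proves the first assertion. The second follows because, by \eqref{flux},
\[
\sum_{n\le\eta\fu}\ha(n)r_n\le(1+o(1))\,\theta\sum_{n\le\eta\fu}\frac{\min(n,1/\delta)}{sn}\le\theta\ell+o(\theta\fd).\qedhere
\]
\end{proof}

\begin{lemma}\label{lower}
Suppose that $\fu\delta\ge\log^3\fu$, and let $n_0=\lfloor\fu/\log^2\fu\rfloor$. Uniformly in $0\le n<n_0$,
\[
\hP_n(T_0\le\ell)\ge(1-o(1))r_n,\qquad \Psi_\nu(n)-\Psi_\nu(n+1)\ge(1-o(1))\,\delta r_n .
\]
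\end{lemma}
\begin{proof}
Let $n\le2n_0$ and $\omega=d_{3n_0}/b_{3n_0}=\rho+O(\delta/\log^2\fu)$. Since $n_0\delta\to\infty$, the gambler's ruin formula gives $\hP_n(T_0<T_{3n_0})\sim r_n$. Condition $Z$ on this event. By (F3) it is then dominated by a linear chain with individual rates $s\omega$ and $m/\omega$, whose difference is $(1+O(\log^{-2}\fu))/\fc$.

Put $t_0=\ell-\fc\log\log\fu$. The conditioned chain has mean at most $Cn_0e^{-t/\fc}$ for $t\le t_0$. It survives until $t_0$ with probability at most $Cn_0\delta e^{-t_0/\fc}\le C/\log\fu$. By \eqref{growth}, $\tX$ exceeds $N/2$ before $t_0$ with probability at most $C/\log\fu$. By independence, \eqref{Qrates} and \eqref{growth},
\[
\frac mN\,\E[\Sigma_{t_0}\mid T_0<T_{3n_0}]\le\frac{Cm}N\Big(n_0+\int_0^{t_0}\fc e^{t/\fc}\,n_0e^{-t/\fc}\,dt\Big)\le\frac C{\log\fu}.
\]
This proves the first assertion and, by \eqref{domin}, that $\Psi(n)\ge(1-o(1))r_n$. With Lemma~\ref{upper} we get $\Psi_\nu(n)\sim r_n$, uniformly in $n\le2n_0$.

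Fix $\kappa>0$ and put $j=\lceil\kappa/\delta\rceil$. As $\Psi_\nu$ is convex, for $n<n_0$,
\[
\Psi_\nu(n)-\Psi_\nu(n+1)\ge\frac{\Psi_\nu(n)-\Psi_\nu(n+j)}j\ge r_n\frac{1-\omega^j-o(1)}j\ge(1-\kappa-o(1))\,\delta r_n .
\]
Since $\kappa$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap} b)]
By \eqref{nui}, it suffices to show that the negative part of $\P_\nu(T\in\cdot\,)-\mathcal E_\fd$ has mass $o(\theta\fd)$. By (F2) and Lemma~\ref{spec},
\[
\TV\big(\P_N(T\in\cdot\,),\mathcal E_{t_1}\big)\le\theta\,\E|S-t_1|=o(\theta\fd).
\]
The restriction of $\mathcal E_\fd$ to $[t_1,\infty)$ is $e^{-\theta\ell}\mathcal E_{t_1}$. So \eqref{minor} and Lemma~\ref{upper} settle this half-line. The remaining interval $[\fd,t_1]$ has length $\ell$. This is $o(\fd)$ if $\fu\delta<\log^3\fu$, so we may assume the hypothesis of Lemma~\ref{lower}.

Put $g(n)=\delta\sum_{n\le j<n_0}r_j$ and
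\[
G(t)=\hE_N[g(Z_t)]=\sum_{n<n_0}\delta r_n\,\hP_N(Z_t\le n).
\]
Summation by parts in \eqref{dual} gives
\[
\P_\nu(T\le t)=\Psi_\nu(N)+\sum_{n<N}\big(\Psi_\nu(n)-\Psi_\nu(n+1)\big)\hP_N(Z_t\le n).
\]
Each $\hP_N(Z_t\le n)$ is nondecreasing in $t$, because $Z$ starts from its maximal state. By Lemma~\ref{lower}, the density of $T$ under $\P_\nu$ is therefore at least $(1-o(1))G'$. It remains to prove that
\begin{equation}\label{aim}
\int_\fd^{t_1}(\theta-G'(t))^+dt=o(\theta\fd).
\end{equation}

First, $\cG g$ vanishes except at $n_0$. Hence \eqref{sandw} and \eqref{flux} give
\[
G'(t)=\delta\, b_{n_0}r_{n_0}\hP_N(Z_t=n_0)\le(1+o(1))\theta .
\]
Second, $g(n)\le(1+o(1))\hP_n(T_0\le\ell)$ by Lemmas~\ref{spec} and~\ref{lower}. So by \eqref{dens},
\[
G(\fd)\le2\P_N(T\le t_1)\le2\theta\,\E(t_1-S)^+=o(\theta\fd).
\]
Third, choose $t_2=t_1+o(\fd)$ with $t_2\ge t_1$ and $\P(S\le t_2)\to1$. Then $f_N(t_2)\sim\theta$, and $G(t_2)\ge(1-o(1))\ha g$ by \eqref{sandw}. For $\sqrt{\log\fu}/\delta\le n\le n_0/2$ we have $g(n)\sim r_n$ and, by \eqref{flux}, $\ha(n)r_n\sim\theta\fc/n$. Summing over these $n$ gives $G(t_2)\ge\theta\ell-o(\theta\fd)$.

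The three estimates show that $\int_\fd^{t_1}G'\ge\theta\ell-o(\theta\fd)$, while $G'\le(1+o(1))\theta$. This implies \eqref{aim}.
\end{proof}

\subsection{Two short gaps in a row: Proof of part c)}
Start $(X,Y)$ from any law whose first marginal $\nu$ is relaxed. Let $T'$ be the extinction time of $X+Y$. We must show that $\P(T\le L,\ T'-T\le L)=o(\theta\fd)$. We distinguish whether or not $X$ visits $x_1$.

Apply (F3) and \eqref{xi}, after removing the factor $1-x/N\ge1/2$ from the rates by a time change. The comparison chain has individual rates $(\frac12+s)\bar\xi$ and $(\frac12+m)/\bar\xi$, whose difference is asymptotic to $1/\fc$. Hence
\begin{equation}\label{quick}
\P_x(T>\fd\mid T<T_j)\le C\fu^{-1/3}\log^2\fu\le\tfrac12\qquad(x<j\le2x_1).
\end{equation}
So the $\P_\nu$-probability that $X$ never visits $x_1$ is at most $2\P_\nu(T\le\fd)$. This is $o(\theta\fd)$ by part b).

Now start $(X,Y)$ from $(x_1,y)$. As in \cite[Proposition 4.1]{ISW}, mutants from the dying class help to establish the next one, but we need a quantitative bound. The sum $X+Y$ jumps up at rate $\lambda_{X+Y}$ and down at rate $\mu_{X+Y}-mX$. Put $\Phi=(\frac52X+Y)/\fc$, and note that $m\fc=\rho/\delta\ge1$. While $X+Y\le\fa/10$, the drift of $\Phi$ is at least $(\frac{13}4X+\frac9{10}Y)/\fc^2$. Its jumps are $o(1)$, and half its infinitesimal second moment is at most $(1+o(1))(\frac{25}8X+\frac12Y)/\fc^2$. Thus $e^{-\Phi}$ is a supermartingale until $X+Y$ exceeds $\fa/10$. From then on, $X+Y$ dominates a copy of $X$ started above $\fa/10$. By Lemma~\ref{mix} a),
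\[
\P_{x_1,y}(T'\le2L)\le e^{-5x_1/(2\fc)}+e^{-c\fu}\le2e^{-5x_1/(2\fc)} .
\]
On the other hand, \eqref{xi} and \eqref{quick} give $\P_{x_1}(T\le L)\ge\frac12\P_{x_1}(T<T_{2x_1})\ge\frac14e^{-2x_1/\fc}$. Using the strong Markov property at $T_{x_1}$ twice, we find
\[
\P(T_{x_1}\le L,\ T'\le2L)\le8e^{-x_1/(2\fc)}\,\P_\nu(T\le2L)\le Ce^{-(\log\fu)^2/2}\,\theta L=o(\theta\fd).
\]
The second inequality uses \eqref{minor} and Lemma~\ref{upper}. \qed

\subsection{The variational problem}
In this subsection and the next, $\cH$, $\Lambda$, $A$, $B$ and $\delta$ refer to a fixed ratio in $(0,1)$. We have
\[
\Lambda(w,v)=\frac{(v_1-x(\delta-x))^2}{4x(1-x)}+\Lambda_2(x,z,v_2).
\]
Here $\Lambda_2/z$ is a smooth function of $(x,z,v_2/z)$, up to $x=0$ and $z=0$, and $\Lambda_2(0,\delta,0)=0$. Call a $C^1$ function $f$ a {\em subsolution} if $\cH(w,\nabla f(w))\le0$. Along any path, a subsolution increases by at most the action.

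\begin{proposition}\label{var}
$B=A$ for $\rho\ge1/2$, and $0<B<A$ for $\rho<1/2$.
\end{proposition}
\begin{proof}
From \eqref{Ham},
\begin{equation}\label{Homega}
\frac{\cH(w,(0,\log\omega))}z=(1-\omega)\Big(\frac{\rho+z}\omega-1\Big)+x(1-\omega)+\frac x{1-x}\Big(z\frac{1-\omega}\omega-\rho\Big).
\end{equation}
This is nonpositive if $\rho+z\le\omega\le1$ and $(1-\omega)(1+z/\omega)\le\rho$. A continuous choice of such $\omega(z)$ on $[0,\delta]$, extended by $1$, defines a subsolution $f(z)$ with $f'=\log\omega$. Hence $B\ge-\int_0^\delta\log\omega(z)\,dz$. The choice $\omega=\max(\rho+z,1-\rho/2)$ gives $B>0$. For $\omega=\rho+z$ the condition becomes $2\omega(1-\omega)\le\rho$, which holds if $\rho\ge1/2$. In that case $B\ge-\int_0^\delta\log(\rho+z)\,dz=A$.

For the upper bounds consider, for large $R$, the path
\[
x(t)=\frac\delta{1+e^{-\delta(t-R)}},\qquad z(t)=\frac\delta{1+e^{\delta t}},\qquad t\in\mathbb R .
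\]
Its total action bounds every $B_\kappa$ from above. It satisfies $\dot x=x(\delta-x)$ and $\dot z=-z(\delta-z)$. At $x=0$, the supremum defining $\Lambda_2$ is attained at $q=\log(\rho+z)$. Differentiating \eqref{Homega} in $x$ and using the envelope theorem, we get
\[
\Lambda(w,\dot w)=\dot z\log(\rho+z)-xz\big(1-2\rho+O(x+z)\big).
\]
Since $\int xz\,dt\asymp Re^{-\delta R}$ and $\int xz(x+z)\,dt=O(e^{-\delta R})$, the total action is
\[
A-(1-2\rho)\int xz\,dt+O(e^{-\delta R}).
\]
It tends to $A$ as $R\to\infty$. If $\rho<1/2$, it is strictly less than $A$ for large $R$.
\end{proof}
The functions $\int_0^x\frac{(y-\delta)^+}{1-y}\,dy$ and $\int_0^z\log^+(\rho+y)\,dy$ are unbounded subsolutions. Hence there are $x^\sharp\in(\delta,1)$ and $z^\sharp<\infty$, independent of $\kappa$, such that
\begin{equation}\label{box}
\text{paths from $O_\kappa$ with action at most $A+1$ stay in }\{x<x^\sharp,\ z<z^\sharp\}.
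\end{equation}

\subsection{Clustering of clicks: Proof of part d)}
Let $\rho^*<1$ be the fixed ratio of the previous subsection. Then $M\asymp\fu$ and $\fc\asymp1/s$. Note that $\nu(0)=\Psi_\nu(N)$. By \eqref{nui}, \eqref{short} and $B\le A$, it suffices to prove
\begin{equation}\label{LD}
\ha\Psi\le e^{-M(B-o(1))},\qquad \Psi(N)\ge e^{-M(B+o(1))}.
\end{equation}
Put $W=(\tX/N,\tZ/M)$. When $W=(x,z)$, the rates at which $\tZ$ goes up, goes down and is killed are, after division by $sM$ and up to $o(1)$,
\[
z(1-x),\qquad z\Big(\rho^*+\frac z{1-x}\Big),\qquad \frac{\rho^*xz}{1-x}.
\]
For smooth $f$, a step of $\tX$ changes $Mf(W)$ by $\pm2s\,\partial_xf+O(s/N)$. So \eqref{Qrates} and Taylor expansion give
\begin{equation}\label{conv}
(sM)^{-1}e^{-Mf}\,\widetilde\cG e^{Mf}\longrightarrow\cH(\cdot,\nabla f),
\end{equation}
uniformly on compact subsets of $[0,1)\times[0,\infty)$. On $\{x=0\}$ the same holds for the generator of $(0,Z/M)$.

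\subsubsection*{The upper bound}
We smooth the quasipotential and turn it into a strict subsolution, as is customary in weak KAM theory \cite{FS}. Fix $\kappa$. Let $f(w)$ be the minimum of $B_\kappa$ and the infimal action from $O_\kappa$ to $w$. Along any path, $f$ increases by at most the action. So $f$ is locally Lipschitz in $\Omega$, and $\cH(\cdot,\nabla f)\le0$ at its points of differentiability. It vanishes on $O_\kappa$. By \eqref{box}, it equals $B_\kappa$ if $z\le\kappa$, $z\ge z^\sharp$ or $x\ge x^\sharp$. Let $\mathcal K=[0,(1+x^\sharp)/2]\times[\kappa/2,z^\sharp+1]$.

Choose a small $x_0>0$ such that $f$ is differentiable at almost every point of the line $\{x=x_0\}$. On this line the terms of $\cH$ that contain $p$ sum to at least $-x_0$, so $\cH((x_0,z),(0,\partial_zf))\le x_0$. This bounds $|\partial_zf(x_0,z)|$ for $z$ in compact subsets of $(0,\infty)$, independently of $x_0$. Consequently $\bar f(x,z)=f(\max(x,x_0),z)$ satisfies $\cH(\cdot,\nabla\bar f)\le Cx_0$ almost everywhere near $\mathcal K$. As $\cH$ is continuous, and convex in $P$, mollifying $\bar f$ gives a smooth $g_0$ with $\cH(\cdot,\nabla g_0)\le Cx_0$ on $\mathcal K$. It vanishes on $O_{\kappa/2}$, and it equals $B_\kappa$ on a strip $U$ along the three sides of $\mathcal K$ other than $\{x=0\}$.

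On $\mathcal K$, for $|q|\le1$,
\[
\cH(w,(0,q))\le z\big[(\delta-z)q+Cx|q|+Cq^2-\rho^*x\big].
\]
So for small $c_1>0$, the function $g_1=c_1(z-\delta)^2\le1$ has $\cH(\cdot,\nabla g_1)<0$ on $\mathcal K\setminus\{(0,\delta)\}$. Fix $\iota\in(0,1)$, take $x_0$ small enough, and put $g=(1-\iota)g_0+\iota g_1$. By convexity, $\cH(\cdot,\nabla g)\le-c$ on $\mathcal K\setminus O_{\kappa/2}$. On $O_{\kappa/2}$ we have $g\le\iota$. By \eqref{conv}, $\widetilde\cG e^{Mg}\le CsMe^{\iota M}$ on $\mathcal K$.

Run $(0,Z/M)$ from $Z_0=n_*$ for a time $L$. Then run $W$ for a time $L$, with $\tZ$ started from $Z_L$. The initial jump multiplies $e^{Mg}$ by at most a constant. To reach $\{z=0\}$ the process must enter $U$, where $g\ge(1-\iota)B_\kappa$. Dynkin's formula and Lemma~\ref{super} a) give
\[
\hE_{n_*}[\Psi(Z_L)]\le C(1+sML)\,e^{\iota M-(1-\iota)MB_\kappa}+\eps .
\]
By \eqref{sandw} and monotonicity, $\ha\Psi\le2\hE_N[\Psi(Z_L)]\le2\hE_{n_*}[\Psi(Z_L)]$. As $sML=O(\fu^5)$, letting $N\to\infty$, $\iota\to0$ and $\kappa\to0$ in this order proves the first half of \eqref{LD}.

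\subsubsection*{The lower bound}
Here the constants do not depend on $\kappa$. Take a path from $O_\kappa$ to $\{z\le\kappa\}$ with action at most $B+\kappa$. At an extra cost $O(\kappa)$ we can let it start from $(\kappa^2,\delta+\kappa)$. To do so, move $z$ to $\delta$ in unit time, then move $x$ to its required value at speed $|\dot x|=x$, and then move $z$ to its required value in unit time. Call the resulting path $w$. We start $\tZ$ from $N$ and proceed in three steps.

{\em Reaching the path.} Let $\zeta$ be the time at which $\tX$ hits $\lceil\kappa^2N\rceil$. Before $\zeta$ the drift of $\tX$ is at least $\tX/(2\fc)$, so $\E\int_0^\zeta\tX_t\,dt\le C\fc\kappa^2N$. By \eqref{growth} and \eqref{meanZ}, $\E[\tX_t]\le C(1+t)$ and $\hE_N[Z_t]\le CN/(1+t)$ for $t\le\fc$. For $t\ge\fc$ we have $\hE_N[Z_t]\le2\bar n$. Hence $\E[m\Sigma_\zeta/N]\le C(1+\kappa^2M)$.

By \eqref{growth}, $\zeta/\fc\to\infty$ in probability. So \eqref{meanZ} and Markov's inequality give $\P(Z_\zeta\le(\delta+\kappa)M)\ge\kappa/2$ for large $N$. With probability at least $\kappa/4$ we have in addition $m\Sigma_\zeta/N\le C\kappa M$. By \eqref{domin}, with probability at least $e^{-C\kappa M}$ the dual is not killed by time $\zeta$ and $\tZ_\zeta\le(\delta+\kappa)M$. By monotonicity, we may continue from $\tZ_\zeta=\lfloor(\delta+\kappa)M\rfloor$.

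{\em Following the path.} We use the standard change of measure \cite[Chapter 5]{FW}, one smooth piece of $w$ at a time, with time measured in units of $1/s$. Put $P(t)=\nabla_v\Lambda(w(t),\dot w(t))$. Tilt the law of $W$ by the exponential martingale associated with $M\langle P(t),W-w(t)\rangle$, stopped when $W$ leaves a fixed tube around $w$. Under the tilted law there is no killing. By the expansion behind \eqref{conv}, $W$ has drift $\nabla_P\cH(W,P(t))+o(1)$ and predictable quadratic variation $O(1/M)$. Since $\dot w=\nabla_P\cH(w,P(t))$, Gronwall's lemma shows that $W\to w$ uniformly, in tilted probability. By \eqref{conv}, the logarithm of the likelihood ratio, divided by $M$, converges in the same sense to the action of $w$. Under the original law, $W$ therefore follows $w$ to within $o(1)$ with probability at least $e^{-M(B+C\kappa)}$.

{\em Absorption.} By \eqref{box}, we now have $\tX\le(x^\sharp+o(1))N$ and $\tZ=n\le2\kappa M$. Above $\fa$ the drift of $\tX$ is at most $2$, and its total jump rate is always at most $2N$. Since $1/s=o(N)$, Doob's inequality shows that with high probability $\tX$ stays below $(1+x^\sharp)N/2$ for a time $1/s$, and makes at most $3N/s$ jumps in that time. Compare $Z$ with the linear chain with individual rates $s$ and $m$. This shows that, with probability at least $c^n$, it goes from $n$ to $0$ within time $1/s$ without any upward jump. By \eqref{domin}, $\tZ$ reaches $0$ with probability at least $\frac12c^ne^{-Cn}\ge e^{-C\kappa M}$.

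The three steps give $\Psi(N)\ge e^{-M(B+C\kappa)}$ for large $N$. This completes the proof of \eqref{LD} and of Theorem~\ref{gap}. \qed

\section{Proof of Theorem~\ref{main}}
The assertions about $\gamma$ are Proposition~\ref{var}. If $\rho^*<1/2$, then $B<A$, so parts a) and d) of Theorem~\ref{gap} and \eqref{logeN} give
\[
\fp=(e_N/\fc)^{-\gamma(\rho^*)+o(1)}\gg\theta L .
\]
Since $\Delta_N$ is nondecreasing, for a) and b) it suffices to consider $t=t_N$ such that $t\fd/e_N$, respectively $t\fp$, converges to some $v\in(0,\infty)$. In c) we take $t=(e_N/\fc)^\beta$ with $0<\beta<3/2$. We may also assume there that $\rho^*<1$, because the case $\rho^*=1$ follows from a). In all cases $t\to\infty$ and $t\le(e_N/\fc)^{3/2}$.

We return to the original timescale. On $[0,te_N]$, the Poisson processes with rates $1/e_N$ and $\theta$ are at distance at most $\sqrt t\,|\sqrt{\theta e_N}-1|\le\sqrt t\,\theta\,\E[S]\to0$. So we may compare the ratchet with the rate $\theta$ process, whose gaps are independent with law $\mathcal E_0$. Fix $\kappa\in(0,1)$ and put $n^\pm=\lceil(1\pm\kappa)t\rceil$. With high probability this process has at least $n^-$ and fewer than $n^+$ points in $[0,te_N]$.

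\subsection{Coupling the gaps: the upper bounds}
By the last observation, $\Delta_N(t)$ is at most $o(1)$ plus the distance between the law of $(\tau_1,\dots,\tau_{n^+})$ and $\mathcal E_0^{\otimes n^+}$.

In case a), couple the gaps successively and maximally with independent variables of law $\mathcal E_\fd$. By Theorem~\ref{gap} a), we always have
\begin{equation}\label{crude}
\TV(F_i,\mathcal E_\fd)\le F_i([0,L])+O(\theta L).
\end{equation}
So with high probability the first gap is long and successfully coupled. After a long gap, the next coupling fails with probability $o(\theta\fd)$, by Theorem~\ref{gap} b). In particular, the next gap is short with probability $O(\theta L)$. Consider the event that it is short, and that the following gap is either short or not successfully coupled. By \eqref{crude} and Theorem~\ref{gap} c), this event has probability $o(\theta\fd)+O((\theta L)^2)=o(\theta\fd)$. A union bound over the long gaps gives
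\begin{equation}\label{renewal}
\TV\big((\tau_1,\dots,\tau_n),\mathcal E_\fd^{\otimes n}\big)\le o(1)+o(n\theta\fd).
\end{equation}
The law $\mathcal E_\fd^{\otimes n}$ is $\mathcal E_0^{\otimes n}$ conditioned on all coordinates exceeding $\fd$. Their distance is therefore $1-e^{-n\theta\fd}$, and $\limsup\Delta_N(t)\le1-e^{-(1+\kappa)v}$.

In cases b) and c), couple with $\mathcal E_0$ instead. By Theorem~\ref{gap} a), a gap that follows a long gap is long and successfully coupled with probability at least $1-\fp-O(\theta L)$. Hence
\[
\Delta_N(t)\le1-\big(1-\fp-O(\theta L)\big)^{n^+}+o(1).
\]
In case b) this tends to $1-e^{-(1+\kappa)v}$. In case c) with $\beta<\gamma(\rho^*)$ it tends to $0$, because $\fp+\theta L\le e^{-M(B-o(1))}$. Letting $\kappa\to0$ gives the upper bounds.

\subsection{Distinguishing events: the lower bounds}
In case a), consider the event that $\tau_i<\fd$ and $\mathcal T_i\le te_N$ for some $i\le n^-$. For the Poisson process its probability tends to $1-e^{-(1-\kappa)v}$. For the ratchet it tends to $0$, by \eqref{renewal}.

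In case b), consider the event that $\mathcal T_{n^-}\le te_N$ and that the first $n^-$ gaps are all long. For the Poisson process its probability tends to $1$. For the ratchet it is at most $(1-\fp+O(\theta L))^{n^--1}$, which tends to $e^{-(1-\kappa)v}$.

In case c) with $\beta>\gamma(\rho^*)$, consider the event that $\mathcal T_{n^-}\le te_N$, that the first $n^-$ gaps are all positive, and that at least half of them are long. For the Poisson process its probability tends to $1$. For the ratchet, Theorem~\ref{gap} d) shows that each long gap is followed by a zero gap with conditional probability at least $q_N=e^{-M(B+o(1))}$. So the event has probability at most $(1-q_N)^{n^-/2-1}\to0$.

All three events are determined by the path on $[0,te_N]$. Letting $\kappa\to0$ gives the lower bounds.

Finally, let the Poisson process have any rate $\theta'$, and pass to a subsequence along which $\theta'/\theta$ converges in $[0,\infty]$. If the limit is $1$, the three events have the same limiting Poisson probabilities as before. Otherwise, we use that $K^\star(je_N)$ is asymptotically Poisson with mean $j$, for each fixed $j$. The count at time $je_N$ then separates the two processes, with an asymptotic error probability that vanishes as $j\to\infty$. Since $t\to\infty$, their distance on $[0,te_N]$ tends to $1$. \qed

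\end{document}
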